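\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\top}{\mathsf T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sS}{\mathsf S}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*}

\begin{document}

\title[Positive bidiagonal factorizations on the cut plane]
{Positive Bidiagonal Factorizations on the Cut Plane:\\
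Determinacy, Optimal Rates, and Coefficient Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 40A15, 41A21; Secondary 30B70, 44A60, 15B48, 42C05}
\keywords{positive bidiagonal factorization; matrix continued fraction; Weyl
matrix; Stieltjes theorem; determinacy; mixed-type multiple orthogonality}

\begin{abstract}
A positive bidiagonal factorization (PBF)
\[
T=L_1\cdots L_pU_q\cdots U_1
\]
generates a matrix continued fraction for the Weyl matrix of \(T\). We
develop its convergence theory on \(\mathbb C\setminus[0,\infty)\) for all
\(p\) and \(q\), with no assumption of boundedness, operator realization, or
finite-section stability.

First, Stieltjes' alternative holds for every PBF. Either all truncations of
the factors converge on the whole cut plane to the Cauchy transform of one
positive Favard matrix of measures, or they have a common limit at no point
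and every limit measure is discrete on \((0,\infty)\). The first case occurs
if and only if a single entry converges at a single nonreal point, and if and
only if some positive number attracts eigenvalues of all truncations.

Second, if the diagonal of \(T\) is bounded, the continued fraction converges
outside an interval \([0,\rho]\). We find its exact order of contact and a
geometric rate that is best possible for every \((p,q)\).

Third, we give tests in terms of the factor entries, including a complete
classification for entries with a common power-law growth. For \(p+q\ge3\), the
Seidel--Stern condition is necessary but no longer sufficient, and even the
Weyl matrices of the principal truncations can diverge.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems govern a Stieltjes continued fraction with positive
coefficients. If the coefficients are bounded, Markov's theorem gives
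convergence outside a real interval. In general, Stieltjes' theorem
\cite{St} gives an alternative: the fraction converges on the whole cut plane
\[
\Omega\coloneqq\mathbb C\setminus[0,\infty),
\]
or its even and odd convergents tend to the Cauchy transforms of two
different discrete measures.

In mixed-type multiple orthogonality the Stieltjes coefficients are replaced
by the entries of a positive bidiagonal factorization
\begin{equation}\label{eq:PBF}
T=L_1\cdots L_pU_q\cdots U_1 .
\end{equation}
Ma\~nas \cite{M} arranges these entries in a sparse matrix \(\mathscr H\)
and obtains a matrix continued fraction whose height-block convergents
\(\sS^{[N]}\) approximate the \(q\times p\) Weyl matrix. For bounded factors
he proves convergence when \(|z|^{1/(p+q)}\) exceeds the spectral radius of
\(\mathscr H\), and in a domain defined by the numerical range. A stochastic
normalization, when available, gives the exterior of the unit disk.
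Elsewhere, uniform stability of the finite sections is assumed. For unbounded
factors one also assumes a closed realization with a core property, and that
its projected resolvent is the Cauchy transform of a Favard measure
\cite[\S\S3.6, 6.4, 6.5]{M}. The behavior beyond these domains, the rate of
convergence, and the comparison with principal truncations are left open in
\cite[\S10]{M}.

We therefore ask three questions. What is the form of Stieltjes' theorem for
an arbitrary PBF? What is the best rate in the bounded case? How can
convergence be read from the factor entries?

The appropriate replacement for the pair of even and odd convergents is a
family of \(\binom{p+q}{p}\) matrices \(T_D\) of each order, obtained by
truncating the factors along a closed lattice path \(D\). We call these
truncations \emph{sections}. They include the principal truncations of \(T\)
and the height-block truncations of \cite{M}. The PBF is called
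\emph{determinate} if the Weyl matrices \(\sS_D\) of its sections have a
common limit on \(\Omega\). The results are as follows.

\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \emph{Stieltjes' alternative holds for every PBF.}
Determinacy is equivalent to convergence of \(\sS_D\) at one point of
\(\Omega\), to convergence of one entry at one nonreal point, and to the
existence of \(x>0\) with \(\dist(x,\operatorname{spec}T_D)\to0\)
(Theorem~\ref{thm:main}). The limit is then automatically the Cauchy
transform of a positive Favard matrix of measures. In the opposite case every
limit is meromorphic in \(\mathbb C\setminus\{0\}\). An explicit error bound
holds in both cases (Theorem~\ref{thm:error}). If \(\min\{p,q\}=1\),
determinacy is equivalent to convergence of \(\sS^{[N]}\) alone
(Corollary~\ref{cor:Hess}).

\item \emph{A bounded diagonal gives Markov's theorem with the optimal rate.}
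If \(\sup_nT_{n,n}<\infty\), then \(\sS^{[N]}\) converges outside an interval
\([0,\rho]\). The error is \(\mathrm O(|\varphi(z)|^{-N/\min\{p,q\}})\), where
\(\varphi\) is the exterior conformal map of that interval
(Theorem~\ref{thm:Markov}), and this rate is attained
(Proposition~\ref{prop:sharp}). The number of matched moments is computed
exactly. It grows like \(N/\min\{p,q\}\), whereas \cite{M} guarantees about
\(2N/(p+q)\).

\item \emph{The factor entries decide determinacy in wide classes.}
We prove a Carleman test with sharp exponent, a test by \(\binom{p+q}{p}\)
positive series, and a Seidel--Stern theorem for balanced parameters
(Theorems~\ref{thm:Carleman}, \ref{thm:series}, and~\ref{thm:SS}). Together
they give a finite necessary and sufficient criterion for power-law
parameters (Theorem~\ref{thm:power}). Some condition is needed even for
principal truncations: Stieltjes' theorem that the even convergents always
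converge fails whenever \(p+q\ge3\) (Proposition~\ref{prop:counter}).
\end{enumerate}

Besides \cite{M}, the closest work is that of Branquinho, Foulqui\'e-Moreno,
and Ma\~nas. For bounded \(T\) they prove locally uniform convergence of the
Weyl functions of the principal truncations, and they compute the degrees of
precision of the associated quadratures \cite{BFM23}. Our upper bound in (2)
applies the same quadrature principle to the height-block truncations. For
unbounded \(T\) they construct Favard measures along subsequences by Helly's
theorem \cite{BFM26}; Proposition~\ref{prop:counter} shows that a subsequence
can really be necessary. Existence and stability of the factorization itself
are studied in \cite{M2}.

For \(q=1\) one obtains the vector Stieltjes fractions of
Aptekarev--Kaliaguine--Van Iseghem \cite{AKV}, known in combinatorics as
branched Stieltjes fractions \cite{PSZ}. Castro Smirnova gave convergence
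conditions of Stieltjes type for them \cite{CS}, and a vector string is
considered in \cite{AK}. For \(q=1\), our tests in
Section~\ref{sec:coefficients} may overlap with those conditions, and we claim
no novelty for the necessity of the Seidel--Stern condition in that case.
Two-sided matrix fractions go back to Sorokin--Van Iseghem \cite{SV}.
Convergence for Nikishin systems under a Carleman condition is proved in
\cite{BL}, and indeterminacy of the Hermitian matrix Stieltjes problem is
treated in \cite{Dy}. Neither structure is assumed here. Our proofs use the
standard expansion of a resolvent in paths and disjoint cycles \cite{V} and
the Hankel positivity theorem of \cite{M}. The use of total positivity to
locate the zeros of off-diagonal minors follows an idea of
Delvaux--L\'opez Garc\'\i a \cite{DL}.

Section~\ref{sec:sections} introduces the sections, and
Section~\ref{sec:comparison} compares their Weyl matrices.
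Sections~\ref{sec:alternative}, \ref{sec:bounded},
and~\ref{sec:coefficients} prove the three groups of results in order.

\section{Sections of the factor graph and their Weyl matrices}
\label{sec:sections}

This section describes the cycles of the graph of \(\mathscr H\), defines the
sections, and collects their spectral properties.

We write TN and TP for totally nonnegative and totally positive, and use the
following facts \cite{P}. Products of TN matrices are TN, and every TN matrix
is a limit of TP matrices. A square TN matrix has real nonnegative
eigenvalues, weakly interlaced by those of the matrix without its last row and
column. If \(E\) is square and TP, then so is \(\Delta E^{-1}\Delta\), where
\(\Delta=\operatorname{diag}(1,-1,1,\ldots)\).

\subsection{Profiles and cycles}

Put \(M=p+q\) and \(r=\min\{p,q\}\), and write \eqref{eq:PBF} as
\(T=F_1\cdots F_M\). Positions \(a\) are read modulo \(M\). Let \(\chi_a=0\)
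for \(1\le a\le p\) and \(\chi_a=1\) for \(p<a\le M\). In the normalization
of \cite{M}, the nonzero entries of the factors are
\[
(F_a)_{n,n+\chi_a}=1,\qquad (F_a)_{n+1-\chi_a,n}=c_{a,n}>0,
\qquad n\in\mathbb N_0 .
\]
A \emph{state} \((a,n)\) has position \(a\) and index \(n\ge0\). Each nonzero
entry \((F_a)_{n,n'}\) is the weight of an edge \((a,n)\to(a+1,n')\), and
\(\mathscr H\) is the weighted adjacency matrix. The edges given by the fixed
entries \(1\) are \emph{rises}, and those given by the \(c_{a,n}\) are
\emph{falls}. Every state has one outgoing rise and one incoming fall. The
weight \(\wt\) of a path is the product of its edge weights.

With \(d=\gcd(p,q)\), \(P=p/d\), \(Q=q/d\), and \(R=P+Q\), the height
\[
h(a,n)=Rn+\min\{(a-1)Q,(M+1-a)P\},\qquad 1\le a\le M,
\]
increases by \(Q\) along a rise and decreases by \(P\) along a fall. Every
large height carries \(d\) states \cite[\S3.1]{M}.

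\begin{definition}[Profiles, shapes, and cycles]
A \emph{profile} is a map \(\gamma:\mathbb Z/M\mathbb Z\to\mathbb Z\) with
\(\gamma(a+1)-\gamma(a)\in\{\chi_a,\chi_a-1\}\). It has a rise at \(a\) in the
first case and a fall in the second. Its \emph{level} is \(\gamma(1)\), and
its \emph{shape} is its class modulo integer translations. A nonnegative
profile, regarded as the closed path through the states \((a,\gamma(a))\), is
a \emph{cycle}.
\end{definition}

A shape is specified by the positions of its \(q\) falls, so the set
\(\cL_n\) of profiles of level \(n\) has \(\binom Mp\) elements. Each
\(\gamma\in\cL_n\) satisfies \(n-r\le\gamma\le n\). The constant profile is
denoted by \(\underline n\). Profiles are ordered pointwise, and
\(\gamma\lessdot\gamma'\) means that \(\gamma'\) is obtained by raising one
value of \(\gamma\) by one.

\begin{lemma}[Planarity]\label{lem:planar}
\leavevmode
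\begin{enumerate}
\item Profiles are closed under pointwise minimum \(\wedge\) and maximum
\(\vee\). If \(\eta\le\lambda\), there is a chain of steps \(\lessdot\) from
\(\eta\) to \(\lambda\). For \(\eta\in\cL_n\) and \(\lambda=\underline n\),
it has at most \(pq\) steps.
\item A path with one endpoint on or below a cycle and the other on or above
it meets that cycle. Two cycles \(\gamma,\gamma'\) are disjoint if and only
if \(\gamma\le\gamma'-1\) or \(\gamma'\le\gamma-1\).
\item Every simple closed path is a cycle. A simple path between two states
of index \(0\) has length less than \(M\).
\end{enumerate}
\end{lemma}

\begin{proof}
The two-sided bounds on the increments pass to minima and maxima. If
\(\eta<\lambda\), choose, among the positions with \(\eta(a)<\lambda(a)\), one
that minimizes \(h(a,\eta(a))\). A fall of \(\eta\) at \(a\) would give
\(\eta(a+1)=\lambda(a+1)\), and a rise at \(a-1\) would give
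\(\eta(a-1)=\lambda(a-1)\). Either equality forces \(\lambda(a)\le\eta(a)\).
Thus \(\eta\) has a fall at \(a-1\) and a rise at \(a\), and exchanging them
raises \(\eta(a)\) by one. Inside \(\cL_n\) these exchanges never involve the
pair of positions \(M,1\), so each of the \(q\) falls passes each of the
\(p\) rises at most once. This proves (i).

If two paths run through the same positions, the difference of their indices
changes by at most one at each step. This gives (ii). For (iii), let \(n_k\)
be the successive indices of the path and apply this observation to
\(n_{k+M}-n_k\). On a closed path these differences have sum zero. On a path
of length at least \(M\) between states of index \(0\), the first is
nonnegative and the last is nonpositive. In both cases one of them vanishes,
so a state recurs after exactly \(M\) steps.
\end{proof}

\subsection{Sections and determinacy}

\begin{definition}[Sections]
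The \emph{section} with top profile \(D\) is the set of states \((a,n)\) with
\(n\le D(a)\); it is also denoted by \(D\). Its matrix \(T_D\) is the product,
for \(a=1,\ldots,M\), of the submatrices of \(F_a\) with rows
\(0,\ldots,D(a)\) and columns \(0,\ldots,D(a+1)\). Its Weyl matrix has the
entries
\begin{equation}\label{eq:Weyl}
\sS_D(z)_{j,i}\coloneqq
e_0^{\top}U_j\cdots U_1\,(zI-T_D)^{-1}L_1\cdots L_i\,e_0,
\qquad 0\le j<q,\quad 0\le i<p .
\end{equation}
Sections always have level at least \(2M\), and limits in \(D\) are taken as
the level tends to infinity. The PBF is \emph{determinate} if \(\sS_D\)
converges locally uniformly on \(\Omega\), and \emph{indeterminate}
otherwise.
\end{definition}

The vectors \(e_0^{\top}U_j\cdots U_1\) and \(L_1\cdots L_ie_0\) are
triangular bases of the first \(q\) and \(p\) coordinates. Hence \(\sS_D\) is
the leading \(q\times p\) block of the resolvent, normalized by a particular
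choice of the initial-condition matrices \(\xi,\nu\) of \cite{M}. Another
choice multiplies all Weyl matrices by constant invertible matrices.

The matrix \(T_{\underline n}\) is the principal truncation \(T^{[n]}\) of
order \(n+1\). The states of height at most \(H\) also form a section,
\(D_H(a)=\lfloor(H-h(a,0))/R\rfloor\), and the convergents of \cite{M} are
\[
\sS^{[N]}=\sS_{D_H},\qquad H=(N+1)w-1,\qquad w=\max\{P,Q\}.
\]
For \(p=q=1\) the two shapes give the even and odd Stieltjes convergents, so
the definition agrees with the classical one.

\subsection{Cycle expansions and positive measures}

A \emph{configuration} \(\omega\) is a set of pairwise disjoint cycles, and
\(\wt(\omega)\) is the product of their weights. For a finite set \(X\) of
states, put
\[
Z_X(s)\coloneqq\sum_{\omega\text{ in }X}s^{|\omega|}\wt(\omega),
\]
and let \(\mathscr H_X\) be the principal submatrix of \(\mathscr H\) on
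\(X\). Decompose into cycles the permutations in a determinant and in a
cofactor. By Lemma~\ref{lem:planar}(iii), with \(t=\tau^M\),
\begin{equation}\label{eq:cofactor}
\det(I-\tau\mathscr H_X)=Z_X(-t),\qquad
(I-\tau\mathscr H_X)^{-1}_{v,v'}
=\sum_{\pi}\tau^{|\pi|}\wt(\pi)\frac{Z_{X\setminus\pi}(-t)}{Z_X(-t)},
\end{equation}
where \(\pi\) runs over the simple paths in \(X\) from \(v\) to \(v'\) and
\(|\pi|\) is the length. Since \(\mathscr H_D\) is block cyclic,
\[
Z_D(s)=\det(I+sT_D)=\prod_k\bigl(1+sx_k(D)\bigr).
\]
Here \(x_1(D)\ge x_2(D)\ge\cdots\ge0\) are the eigenvalues of the TN matrix
\(T_D\), followed by zeros.

Fix an entry \((j,i)\), and put \(v=(M+1-j,0)\), \(v'=(i+1,0)\), and
\(W_D(t)=t^{-1}\sS_D(1/t)_{j,i}\). Paths from \(v\) to \(v'\) have length
congruent to \(i+j\) modulo \(M\), and
\((I-\tau\mathscr H_D)^{-1}_{v,v'}=\tau^{i+j}W_D(t)\). The simple ones are
those of length \(i+j\), by Lemma~\ref{lem:planar}(iii), and they do not
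depend on \(D\). Thus
\begin{equation}\label{eq:local}
W_D(-s)=\frac{Y_D(s)}{Z_D(s)},\qquad
Y_D(s)\coloneqq\sum_{\pi}\wt(\pi)Z_{D\setminus\pi}(s),\qquad
m_{j,i}\coloneqq\sum_\pi\wt(\pi)=W_D(0).
\end{equation}
We measure the part of the spectrum away from \(0\) and \(\infty\) by
\[
V_D\coloneqq\sum_k\frac{x_k(D)}{(1+x_k(D))^2}.
\]

\begin{lemma}[Interlacing]\label{lem:interlace}
If \(D\lessdot D'\), then \(x_k(D')\ge x_k(D)\ge x_{k+1}(D')\) for all \(k\),
and \(|V_{D'}-V_D|\le1/4\).
\end{lemma}

\begin{proof}
Cyclic permutation of the truncated factors preserves the nonzero
eigenvalues. Begin both products at the position of the added state. The
product for \(D\) is then the TN product for \(D'\) without its last row and
column, which gives the interlacing. Consequently \(V_{D'}-V_D\) is the
integral of the derivative of \(x/(1+x)^2\) over a union of nonoverlapping
intervals. This function increases from \(0\) to \(1/4\) and then decreases
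to \(0\).
\end{proof}

The moments of \(T\) are
\(m^{(k)}_{j,i}\coloneqq e_0^{\top}U_j\cdots U_1T^kL_1\cdots L_ie_0\). A
\emph{Favard matrix} is a \(q\times p\) matrix of positive measures on
\([0,\infty)\) with these moments. We use the following result
\cite[Corollary~6.3]{M}: every minor of
\([m_{j,i}^{(k+l)}]_{k,l\ge0}\) is a polynomial in the \(c_{a,n}\) with
nonnegative coefficients, and the leading principal minors are positive. In
particular, each entry of a Favard matrix has infinite support.

\begin{lemma}[Measures of the sections]\label{lem:measures}
There are positive measures \(\Psi^D_{j,i}\) of mass \(m_{j,i}\), supported on
the spectrum of \(T_D\), such that
\(\sS_D(z)=\int(z-x)^{-1}\dd\Psi^D(x)\). Every sequence of sections with
levels tending to infinity has a subsequence along which \(\Psi^D\) converges
weakly to a Favard matrix, and \(\sS_D\) converges locally uniformly on
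\(\Omega\) to its Cauchy transform.
\end{lemma}

\begin{proof}
A rise that starts outside \(D\) ends outside \(D\). Hence the Laurent
coefficients of \(\sS_D\) are obtained from the \(m^{(k)}_{j,i}\) by giving
weight zero to the falls that start outside \(D\). Their Hankel matrices
remain TN, so they are moments of positive measures on \([0,\infty)\)
\cite{A}. By the Cayley--Hamilton theorem these measures annihilate
\(\det(xI-T_D)^2\), which locates their supports. Each fixed moment of
\(\Psi^D\) equals that of \(T\) when the level is large. This gives tightness
and uniform integrability of every power of \(x\). Finally,
\(|\sS_D(z)_{j,i}|\le m_{j,i}/\dist(z,[0,\infty))\), so the family
\(\{\sS_D\}\) is normal on \(\Omega\).
\end{proof}

The weak limits in this lemma will be called \emph{limit measures}.

\begin{remark}[Unnormalized factors]\label{rem:gauge}
The rises form disjoint rays. Arbitrary positive edge weights can therefore
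be normalized by a diagonal conjugation of \(\mathscr H\). This preserves the
cycle weights, the polynomials \(Z_X\), the diagonal of \(T\), and
\(\sS_D(z)_{0,0}\). We use unnormalized weights in the examples.
\end{remark}

\section{Comparison of sections}\label{sec:comparison}

Consecutive Stieltjes convergents differ by a monomial divided by the two
denominators, and on the negative axis they enclose all later convergents.
This section finds substitutes for these two facts and combines them into an
error bound.

\subsection{A determinant formula}

\begin{proposition}[Difference of adjacent sections]\label{prop:det}
Fix an entry \((j,i)\), and let \(D\lessdot D'\). Then
\begin{equation}\label{eq:det}
W_{D'}(t)-W_D(t)=\frac{\mathcal N(t)}{Z_D(-t)Z_{D'}(-t)},
\end{equation}
where the polynomial \(\mathcal N\) has nonnegative coefficients and, unless
it vanishes identically, only real nonpositive zeros.
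\end{proposition}

\begin{proof}
Let \(u=(a,n)\) be the added state and \(G=(I-\tau\mathscr H_{D'})^{-1}\).
The Schur-complement formula gives
\[
\tau^{i+j}\bigl(W_{D'}(t)-W_D(t)\bigr)=\frac{G_{v,u}G_{u,v'}}{G_{u,u}},
\qquad G_{u,u}=\frac{Z_D(-t)}{Z_{D'}(-t)}.
\]
The states \(v,v'\) have index \(0\), and \(u\) lies on the top profile of
\(D'\). By Lemma~\ref{lem:planar}(ii), a path from \(v\) to \(u\) or from
\(u\) to \(v'\) meets every cycle in \(D'\). Hence \(Z_{D'\setminus\pi}=1\)
for these paths, and \eqref{eq:cofactor} shows that
\[
\mathcal U(\tau)\coloneqq Z_{D'}(-t)G_{v,u},\qquad
\mathcal D(\tau)\coloneqq Z_{D'}(-t)G_{u,v'}
\]
are polynomials with nonnegative coefficients. All exponents in their product
are congruent to \(i+j<M\) modulo \(M\). This proves \eqref{eq:det} with
\(\mathcal N(t)=\tau^{-i-j}\mathcal U(\tau)\mathcal D(\tau)\).

To locate the zeros, let \(K_2\) be the product of the \(\ell<M\) truncated
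factors of \(D'\) leading from the position of \(v\) to that of \(u\). Let
\(K_1\) be the product of the following \(M-\ell\) factors. Then
\(G_{v,u}=\tau^\ell e_0^{\top}K_2(I-tK_1K_2)^{-1}e_n\), where \(K_1K_2\) has
order \(n+1\). By Cramer's rule, \(\tau^{-\ell}\mathcal U\) is the determinant
of \(I-tK_1K_2\) with its last row replaced by \(e_0^{\top}K_2\). Moving that
row to the top gives
\[
\tau^{-\ell}\mathcal U(\tau)=\pm t^n\det(E-t^{-1}\Sigma).
\]
Here \(\Sigma\) has ones on the first subdiagonal and zeros elsewhere, and
\(E\) consists of the first \(n+1\) rows of
\(\left[\begin{smallmatrix}e_0^{\top}\\K_1\end{smallmatrix}\right]K_2\).
Placing the row \(e_0^{\top}\) above a TN matrix gives a TN matrix, so \(E\)
is TN. If \(E\) is TP, then \(\Delta\Sigma\Delta=-\Sigma\) yields
\[
\det(E-z\Sigma)=\det E\,\det\bigl(I+z(\Delta E^{-1}\Delta)\Sigma\bigr).
\]
The matrix \((\Delta E^{-1}\Delta)\Sigma\) is TN, so all zeros of this
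polynomial are negative. By approximation and Hurwitz's theorem, for TN \(E\)
the polynomial vanishes identically or has only nonpositive zeros. The same
argument, applied to the transposed factors, treats \(\mathcal D\).
\end{proof}

For \(x>0\), define
\[
B_D(x)\coloneqq\frac{|\det(xI-T_D)|}{\det(xI+T_D)}
=\prod_k\frac{|x-x_k(D)|}{x+x_k(D)},
\qquad
\mathcal B_n(x)\coloneqq\max_{D\in\cL_n}B_D(x).
\]

\begin{corollary}[Angular monotonicity and a product bound]\label{cor:adjacent}
Let \(D\lessdot D'\) and \(x>0\). Then
\(|(\sS_{D'}-\sS_D)(x\mathrm e^{\pm\mathrm i\theta})_{j,i}|\) is nonincreasing
in \(\theta\in(0,\pi]\), and
\[
|(\sS_{D'}-\sS_D)(-x)_{j,i}|\le\frac{m_{j,i}}{x}\bigl(B_D(x)+B_{D'}(x)\bigr).
\]
\end{corollary}

\begin{proof}
As \(|\arg t|\) increases with \(|t|\) fixed, \(t\) approaches every zero of
the numerator in \eqref{eq:det} and recedes from every zero of the
denominator, in the weak sense. This proves the first assertion. For the
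second, put \(s=1/x\). By \eqref{eq:local},
\(|Y_D(-s)|\le Y_D(s)\le m_{j,i}Z_D(s)\), and likewise for \(D'\). Therefore
\begin{align*}
|\mathcal N(-s)|\le\mathcal N(s)
&=Y_{D'}(-s)Z_D(-s)-Y_D(-s)Z_{D'}(-s)\\
&\le m_{j,i}\bigl(Z_{D'}(s)|Z_D(-s)|+Z_D(s)|Z_{D'}(-s)|\bigr).
\end{align*}
Divide by \(xZ_D(s)Z_{D'}(s)\).
\end{proof}

\subsection{Nested polytopes and the error bound}

For \(s>0\), put on the configurations in \(D\) the probability
\[
\PP_D^s(\omega)\coloneqq\frac{s^{|\omega|}\wt(\omega)}{Z_D(s)}.
\]
If \(D\) has level at least \(n\ge2M\), let \(X_n\) be the minimum of \(D\),
of \(\underline n\), and of all the profiles \(\gamma-1\) with
\(\gamma\in\omega\) of level greater than \(n\). By Lemma~\ref{lem:planar},
\(X_n\) is a random element of \(\cL_n\).

\begin{proposition}[Nesting on the negative axis]\label{prop:nest}
If \(D\) has level at least \(n\), then
\[
\sS_D(-1/s)=\sum_{X\in\cL_n}\PP^s_D(X_n=X)\,\sS_X(-1/s).
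\]
\end{proposition}

\begin{proof}
Condition on the cycles of level greater than \(n\). A cycle in \(D\) of level
at most \(n\) is disjoint from them exactly when it lies in \(X_n\). Thus the
remaining cycles have the law \(\PP^s_{X_n}\). By \eqref{eq:local},
\begin{equation}\label{eq:prob}
W_D(-s)=\sum_\pi\wt(\pi)\,\PP_D^s(\text{no cycle meets }\pi).
\end{equation}
These paths have indices below \(M\), so they meet no cycle of level greater
than \(n\). The formula of total probability finishes the proof.
\end{proof}

\begin{theorem}[Error bound for an arbitrary PBF]\label{thm:error}
For \(x>0\) and sections \(D,D'\) of levels at least \(n\ge2M\),
\[
|\sS_D(-x)_{j,i}-\sS_{D'}(-x)_{j,i}|\le\frac{4pq\,m_{j,i}}{x}\,\mathcal B_n(x).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nest} we may assume \(D,D'\in\cL_n\). Join them
through \(\underline n\) by at most \(2pq\) adjacent pairs in \(\cL_n\), and
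apply Corollary~\ref{cor:adjacent} to each pair.
\end{proof}

\begin{remark}[Independence of the tail]\label{rem:tail}
The matrices \(\sS_X\), \(X\in\cL_n\), involve only the edges inside
\(\underline n\). At a negative point, their convex hull contains all later
approximants, however the other coefficients are changed. Conversely, each
\(\sS_X\) arises by making remote coefficients zero. Determinacy thus says
that the continued fraction converges independently of the admissible tail
used to terminate it.
\end{remark}

\section{The Stieltjes alternative}\label{sec:alternative}

Theorem~\ref{thm:error} controls one negative point at a time. We first show
that divergence at one such point forces divergence at all of them. The main
theorem and its consequences follow.

\subsection{Propagation of divergence}

An event is called \emph{local} if it depends only on which members of a fixed
finite set of cycles belong to \(\omega\).

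\begin{lemma}[Local events]\label{lem:localevents}
Fix \(s>0\). Along a sequence of sections with levels tending to infinity,
\(\sS_D(-1/s)\) converges if and only if \(\PP^s_D(\mathcal E)\) converges for
every local event \(\mathcal E\).
\end{lemma}

\begin{proof}
One implication is \eqref{eq:prob}. Conversely, suppose that \(\sS_D(-1/s)\)
converges. Then so does the leading \(q\times p\) block of
\(\mathsf R=(I+sT_D)^{-1}\). Each fixed row and column of \(T_D\) eventually
agrees with that of \(T\), and \(T_{n,n+q}\) and \(T_{n+p,n}\) are nonzero.
Hence \((I+sT_D)\mathsf R=I\) determines row \(n+q\) of \(\mathsf R\) from the
earlier rows, and \(\mathsf R(I+sT_D)=I\) determines column \(n+p\) from the
earlier columns. It follows that every entry of \(\mathsf R\) converges.

Fix \(\tau\) with \(\tau^M=-s\). Splitting paths at their first and last
visits to position \(1\) expresses each entry of
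\(G=(I-\tau\mathscr H_D)^{-1}\) as a fixed affine function of finitely many
entries of \(\mathsf R\). So the entries of \(G\) converge. If a finite
configuration \(\omega_0\) covers the set of states \(X\), then
\[
\PP^s_D(\omega\supset\omega_0)
=s^{|\omega_0|}\wt(\omega_0)\frac{Z_{D\setminus X}(s)}{Z_D(s)}
=s^{|\omega_0|}\wt(\omega_0)\det[G]_{X\times X},
\]
by Jacobi's identity for complementary minors. Inclusion--exclusion now gives
every local event.
\end{proof}

\begin{proposition}[The indeterminate case]\label{prop:indet}
If the PBF is indeterminate, then \(\sup_DV_D<\infty\), and \(\sS_D(z)\)
diverges for every \(z<0\).
\end{proposition}

\begin{proof}
By Vitali's theorem, there are \(x=1/s>0\) and an entry
\(f_D=\sS_D(-x)_{j,i}\) that diverges. By Proposition~\ref{prop:nest},
\(f_n^+\coloneqq\max_{\cL_n}f_D\) decreases to a limit \(f^+\), and
\(f_n^-\coloneqq\min_{\cL_n}f_D\) increases to a limit \(f^-\). Divergence
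means that \(\delta\coloneqq(f^+-f^-)/2>0\).

Theorem~\ref{thm:error} now gives \(\inf_n\mathcal B_n(x)>0\). Moreover,
\[
B_D(x)^2=\prod_k\Bigl(1-\frac{4x\,x_k(D)}{(x+x_k(D))^2}\Bigr)
\le\exp\bigl(-4\min\{x,1/x\}\,V_D\bigr).
\]
Thus \(\min_{\cL_n}V_D\) is bounded in \(n\). By Lemmas~\ref{lem:planar}(i)
and~\ref{lem:interlace}, \(V_D\) varies by at most \(pq/2\) on \(\cL_n\).
Hence \(\sup_DV_D<\infty\).

Let \(s'>0\) be arbitrary. The squared \(L^2(\PP_D^s)\) norm of the density of
\(\PP^{s'}_D\) with respect to \(\PP^s_D\) is
\[
\frac{Z_D(s)Z_D(s'^2/s)}{Z_D(s')^2}
=\prod_k\Bigl(1+\frac{(s-s')^2}{s}\,\frac{x_k(D)}{(1+s'x_k(D))^2}\Bigr).
\]
Since \(V_D\) is bounded, this is at most a constant \(C\) independent of
\(D\). The Cauchy--Schwarz inequality gives, for every event,
\begin{equation}\label{eq:contiguity}
\PP_D^{s'}(\mathcal E)^2\le C\,\PP_D^s(\mathcal E).
\end{equation}

Put \(\mathcal A_n=\{X\in\cL_n:f_X>f^+-\delta\}\), and let
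\(D_N^\pm\in\cL_N\) attain \(f_N^\pm\). Apply Markov's inequality to the
nonnegative variables \(f_n^+-f_{X_n}\) and \(f_{X_n}-f_n^-\), whose means are
given by Proposition~\ref{prop:nest}. For all \(N\ge n\) this yields
\[
\PP^s_{D_N^+}(X_n\notin\mathcal A_n)\le\frac{f_n^+-f^+}{\delta},\qquad
\PP^s_{D_N^-}(X_n\in\mathcal A_n)\le\frac{f^--f_n^-}{\delta}.
\]
By \eqref{eq:contiguity} we can fix \(n\) so large that, for all \(N\ge n\),
\[
\PP^{s'}_{D_N^+}(X_n\in\mathcal A_n)\ge\tfrac23,\qquad
\PP^{s'}_{D_N^-}(X_n\in\mathcal A_n)\le\tfrac13 .
\]
Once \(D\ge\underline n\), the profile \(X_n\) depends only on the cycles of
levels \(n+1,\ldots,n+r\). The event \(X_n\in\mathcal A_n\) is therefore
local, and Lemma~\ref{lem:localevents} shows that \(\sS_D(-1/s')\) diverges.
\end{proof}

\subsection{Characterization of determinacy}

\begin{theorem}[Stieltjes alternative for positive bidiagonal factorizations]
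\label{thm:main}
For every PBF, bounded or not, the following conditions are equivalent:
\begin{enumerate}
\item the PBF is determinate;
\item \(\sS_D(z_0)\) converges for some \(z_0\in\Omega\);
\item some entry of \(\sS_D(z_0)\) converges for some nonreal \(z_0\);
\item \(\dist(x,\operatorname{spec}T_D)\to0\) for some \(x>0\);
\item \(\liminf_{n\to\infty}\mathcal B_n(x)=0\) for some \(x>0\).
\end{enumerate}
If they hold, there is a Favard matrix \(\Psi\) such that
\[
\lim_{N\to\infty}\sS^{[N]}(z)=\lim_{n\to\infty}\sS_{\underline n}(z)
=\int_{[0,\infty)}\frac{\mathrm d\Psi(x)}{z-x}
\]
locally uniformly on \(\Omega\). If they fail, the positive support points
\(y\) of each entry of each limit measure satisfy
\begin{equation}\label{eq:discrete}
\sum_y\frac{y}{(1+y)^2}\le\sup_DV_D<\infty,
\end{equation}
so every subsequential limit of \(\sS_D\) is meromorphic in
\(\mathbb C\setminus\{0\}\).
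\end{theorem}

\begin{proof}
Clearly (i) implies (ii) and (iii).

Assume (iii) for the entry \((j,i)\). Then \((\sS_{D'}-\sS_D)_{j,i}\), with
\(D\lessdot D'\), tends to zero at \(z_0\). By Corollary~\ref{cor:adjacent} it
tends to zero on the circular arc in \(\Omega\) from \(z_0\) to \(-|z_0|\),
and by Vitali's theorem on all of \(\Omega\). The oscillation of this entry
over \(\cL_n\) therefore tends to zero at every negative point. By
Proposition~\ref{prop:nest} the entry converges there. Thus \(\Psi^D_{j,i}\)
has a single weak limit. That limit has infinite support, so the support
contains a point \(x>0\). Every neighborhood of \(x\) eventually has positive
\(\Psi_{j,i}^D\)-measure, and hence contains an eigenvalue of \(T_D\). This
proves (iv).

Each factor of \(B_D(x)\) is at most one, so (iv) implies (v). Under (v),
Theorem~\ref{thm:error} shows that \(\sS_D(-x)\) converges, and
Proposition~\ref{prop:indet} gives (i). Finally, (ii) implies (iii) if
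\(z_0\) is nonreal, and implies (i) by Proposition~\ref{prop:indet} if
\(z_0<0\).

The representation of the limit is Lemma~\ref{lem:measures}. In the
indeterminate case, any finitely many positive support points of an entry of
a limit measure are limits of distinct eigenvalues of \(T_D\) along the
defining subsequence. This gives \eqref{eq:discrete}.
\end{proof}

In the determinate case the star approximants
\(\lambda^{M-1}\sS^{[N]}(\lambda^M)\) of \cite[\S6.4]{M} consequently converge
on the entire complement of the \(M\)-ray star.

\begin{corollary}[Two sufficient conditions]\label{cor:sufficient}
The PBF is determinate if one of the scalar Stieltjes moment problems
\((m_{j,i}^{(k)})_{k\ge0}\) is determinate. It is also determinate if the
support of one entry of one limit measure has an accumulation point in
\((0,\infty)\).
\end{corollary}

\begin{proof}
In the first case Lemma~\ref{lem:measures} gives condition (iii). The second
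case is incompatible with \eqref{eq:discrete}.
\end{proof}

\begin{corollary}[The Hessenberg case]\label{cor:Hess}
If \(\min\{p,q\}=1\), the conditions of Theorem~\ref{thm:main} are equivalent
to convergence of \(\sS^{[N]}(z)\) for one \(z<0\).
\end{corollary}

\begin{proof}
Here \(d=1\), \(R=M\), and \(w=M-1\). There are \(M\) shapes, so every section
is some \(D_H\). The only cycle in \(D_H\) that is not in \(D_{H-1}\) is its
top profile, and \(D_H-1=D_{H-M}\). Conditioning on the presence of this cycle
in \eqref{eq:prob} shows that \(\sS_{D_H}(z)\) is a convex combination of
\(\sS_{D_{H-1}}(z)\) and \(\sS_{D_{H-1-w}}(z)\). Convergence along one residue
class of \(H\) modulo \(w\) therefore passes to the next class, with the same
limit, and hence to all of them.
\end{proof}

\section{Exact contact and the optimal rate}\label{sec:bounded}

We now count the moments reproduced by \(\sS^{[N]}\), deduce the error
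estimate for a bounded diagonal, and construct a PBF that attains the rate.

\subsection{Contact and convergence}

Put
\[
\kappa_N^{j,i}\coloneqq\Bigl\lceil\frac{N+1}{r}-\frac jq-\frac ip\Bigr\rceil .
\]

\begin{proposition}[Exact order of contact]\label{prop:contact}
For every PBF, the entry \((j,i)\) of \(\sS^{[N]}\) reproduces
\(m_{j,i}^{(k)}\) if and only if \(k<\kappa_N^{j,i}\).
\end{proposition}

\begin{proof}
The paths counted by \(m_{j,i}^{(k)}\) have length \(kM+i+j\) and go from
height \(jP\) to height \(iQ\). They therefore have \(kp+i\) rises and
\(kq+j\) falls, and their height never exceeds \(jP+(kp+i)Q\). This value is
attained: following \(kp+i\) rises from \(v\), and following \(kq+j\) falls
backwards from \(v'\), leads to the same position and height. All weights are
positive, so the moment is reproduced exactly when
\(jP+(kp+i)Q<(N+1)w\). Divide by \(pQ=qP=rw\).
\end{proof}

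Let \(\Gamma_n\coloneqq\max_{k\le n}T_{k,k}\) and
\(\rho\coloneqq\sup_nx_1(\underline n)\in(0,\infty]\).

\begin{lemma}[The spectral bound]\label{lem:rho}
One has \((T^k)_{0,0}\le(2^M\Gamma_{qk})^k\) and
\[
\sup_n\Gamma_n\le\rho=\lim_{k\to\infty}\bigl((T^k)_{0,0}\bigr)^{1/k}
\le2^M\sup_n\Gamma_n .
\]
\end{lemma}

\begin{proof}
There are at most \(2^{Mk}\) closed paths of length \(Mk\) from \((1,0)\).
Each splits into \(k\) cycles of level at most \(qk\), and a cycle of level
\(n\) has weight at most \(T_{n,n}\). This proves the first bound. The
nonnegative matrix \(T^{[n]}\) is primitive, so
\[
\Gamma_n\le x_1(\underline n)=\lim_k\bigl(((T^{[n]})^k)_{0,0}\bigr)^{1/k}
\le\liminf_k\bigl((T^k)_{0,0}\bigr)^{1/k}.
\]
Lemma~\ref{lem:measures} gives \((T^k)_{0,0}\le\rho^k\), and the remaining
assertions follow.
\end{proof}

For \(\rho<\infty\) and \(z\notin[0,\rho]\), let
\(\varphi=\varphi_\rho(z)\) be the solution of
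\(\varphi+2+\varphi^{-1}=4z/\rho\) with \(|\varphi|>1\).

\begin{theorem}[Markov theorem for the matrix continued fraction]
\label{thm:Markov}
If \(\sup_nT_{n,n}<\infty\), the PBF is determinate and its Favard matrix is
unique and supported in \([0,\rho]\). Its Cauchy transform \(\sS\) satisfies,
for every \(z\in\mathbb C\setminus[0,\rho]\),
\begin{equation}\label{eq:rate}
|\sS(z)_{j,i}-\sS^{[N]}(z)_{j,i}|
\le\frac{4m_{j,i}}{|z(z-\rho)|^{1/2}}\,
\frac{|\varphi|^{-\kappa_N^{j,i}}}{1-|\varphi|^{-1}} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interlace}, every \(\Psi^D\) is supported in \([0,\rho]\).
The same holds for the limit measures, and compactly supported measures are
determined by their moments. For \(x=\rho(1+\cos\theta)/2\), use the Chebyshev
expansion
\[
\frac1{z-x}=\frac1{\sqrt{z(z-\rho)}}
\Bigl(1+2\sum_{k\ge1}\varphi^{-k}\cos k\theta\Bigr).
\]
Integrate it against the difference of the two measures representing
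\(\sS_{j,i}\) and \(\sS^{[N]}_{j,i}\). Since \(\cos k\theta\) is a polynomial
of degree \(k\) in \(x\), the terms with \(k<\kappa_N^{j,i}\) vanish by
Proposition~\ref{prop:contact}. The difference has total variation at most
\(2m_{j,i}\), and summing the other terms gives \eqref{eq:rate}.
\end{proof}

\begin{remark}[The Pi\~neiro and Jacobi-like systems]
The systems of \cite[\S\S7--8]{M} have measures on \([0,1]\). In their
positive-factorization chambers Lemma~\ref{lem:rho} gives \(\rho=1\), whether
or not the factors are bounded. Their continued fractions therefore converge
on \(\mathbb C\setminus[0,1]\). For the rational \((3,2)\) example at
\(z=0.75^{-5}\), the bound \eqref{eq:rate} contracts on average by
\(\varphi^{-1/2}\approx0.26\) per height block. The a priori bound of \cite{M}
contracts by \(0.5625\).
\end{remark}

\subsection{Optimality}

\begin{proposition}[The rate is attained]\label{prop:sharp}
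For every \((p,q)\) there is a PBF with \(\rho=1\) such that, for all real
\(z>1\),
\[
\lim_{N\to\infty}|\sS(z)_{0,0}-\sS^{[N]}(z)_{0,0}|^{1/N}=\varphi_1(z)^{-1/r}.
\]
\end{proposition}

\begin{proof}
Consider the ray of rises starting at \((1,0)\) and the ray of falls ending
there. Comparing positions and heights shows that they meet exactly at the
states \(o_k\) reached after \(kp\) rises, or backwards after \(kq\) falls.
Their union is a chain of cycles \(\gamma_0,\gamma_1,\ldots\), with
\(\gamma_k\) passing through \(o_k\) and \(o_{k+1}\).

At a state of index \(n\) on this chain, other than the \(o_k\), give weight
\(1-1/(n+2)\) to the outgoing edge of the chain and weight \(1/(n+2)\) to the
other outgoing edge, if there is one. Give weight \(1/2\) to all remaining
edges. The factors are substochastic, so \(\rho\le1\); see
Remark~\ref{rem:gauge}. Also \(\wt(\gamma_k)\to1/4\).

For \(z>1\), the error is a sum of positive terms over the closed paths from
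\(o_0\) that leave the section. Retain only the paths in the chain that reach
\(o_\kappa\), where \(\kappa=\kappa_N^{0,0}\); this state has height
\(\kappa pQ\ge(N+1)w\). Given \(g<1/4\), choose \(k_0\) with
\(\wt(\gamma_k)\ge g\) for \(k\ge k_0\). Up to a constant factor, the error is
at least the total weight of the Dyck paths that reach height \(\kappa-k_0\),
with weight \(g/z\) for each pair of steps. This total is the remainder of the
Stieltjes fraction with constant coefficient \(g\). It is of exact order
\((\lambda_-/\lambda_+)^{\kappa}\), where
\(\lambda_\pm=\frac12(1\pm\sqrt{1-4g/z})\) and
\(\lambda_+/\lambda_-=\varphi_{4g}(z)\). Letting \(g\to1/4\) shows that the
lower limit of the \(N\)-th roots is at least \(\varphi_1(z)^{-1/r}\).
Comparison with \eqref{eq:rate} gives \(\rho=1\) and the stated limit.
\end{proof}

\section{Criteria in terms of the factor entries}\label{sec:coefficients}

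Subsection~\ref{subsec:growth} examines what an upper bound on the growth of
\(T\) implies. The next two subsections use the Stieltjes parameters of the
factorization, and the last one classifies power-law parameters. We write
\(\asymp\) for equality up to factors bounded above and below by positive
constants.

\subsection{Growth of the diagonal}\label{subsec:growth}

\begin{theorem}[Carleman test]\label{thm:Carleman}
If \(\sum_n\Gamma_n^{-1/2}=\infty\), the PBF is determinate. In particular,
this holds if \(T_{n,n}=\mathrm O(n^2)\).
\end{theorem}

\begin{proof}
Since \(\Gamma_n\) is nondecreasing, Lemma~\ref{lem:rho} gives
\(\sum_k(m_{0,0}^{(k)})^{-1/(2k)}=\infty\). By Carleman's criterion \cite{A}
this Stieltjes moment problem is determinate, and
Corollary~\ref{cor:sufficient} applies.
\end{proof}

Define the \emph{Stieltjes parameters} of the states by
\[
\varepsilon_{a,n}\coloneqq
\frac{\prod_{k<n}c_{a-1,k}}{\prod_{k<n+\chi_a}c_{a,k}} .
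\]
For a cycle \(\gamma\), the quotient
\(\prod_{k<\gamma(a)+\chi_a}c_{a,k}\big/\prod_{k<\gamma(a+1)}c_{a,k}\) is the
weight of its edge at position \(a\). Consequently,
\begin{equation}\label{eq:eps}
\wt(\gamma)=\prod_{u\in\gamma}\varepsilon_u^{-1}.
\end{equation}
For \(p=q=1\), determinacy is equivalent to the Seidel--Stern condition
\(\sum_u\varepsilon_u=\infty\), and the principal truncations converge in all
cases \cite{St,LW}. Both statements fail in every wider band.

\begin{proposition}[Divergent principal truncations]\label{prop:counter}
Let \(p+q\ge3\) and \(\alpha>2\). There is a PBF with
\(T_{n,n}=\mathrm O(n^\alpha)\) and \(\sum_u\varepsilon_u=\infty\) for which
\(\sS_{\underline n}(-1)_{0,0}\) diverges.
\end{proposition}

\begin{proof}
By transposition we may assume \(p\ge2\). Begin with \((p,q)=(2,1)\), where
the states are the heights \(h\ge0\) and the cycles are \(\{h,h+1,h+2\}\).
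Give this cycle weight \(g_k=((k+1)(k+2))^{\alpha/2}\) if \(h=2k\), and weight
zero if \(h\) is odd. The section \(\underline n\) consists of the heights up
to \(3n+2\). Hence \(e_0^{\top}(I+T^{[n]})^{-1}e_0\) is the convergent of
\[
\cfrac{1}{1+\cfrac{g_0}{1+\cfrac{g_1}{1+\cdots}}}
\]
that ends with \(g_{\lfloor3n/2\rfloor}\). Since
\(\sum_k(k+1)^{-\alpha/2}<\infty\), the even and odd convergents have
different limits by the Stern--Stolz theorem \cite{LW}. Both parities of
\(\lfloor3n/2\rfloor\) occur infinitely often.

For larger \(p,q\), insert identity factors. Now replace all zero edge weights
by positive numbers so small that the cycles which had weight zero acquire
total weight at most \(\zeta\). This is possible because each edge lies on
finitely many cycles. Every \(Z_X(1)\) is multiplied by a number in
\([1,\mathrm e^\zeta]\), so by \eqref{eq:local} the divergence persists for
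small \(\zeta\). Normalize as in Remark~\ref{rem:gauge}. The entry \(T_{n,n}\)
is the total weight of the cycles of level \(n\), which is
\(\mathrm O(n^\alpha)\). Infinitely many cycles have weight less than one, so
\eqref{eq:eps} gives \(\varepsilon_u>1\) for infinitely many \(u\).
\end{proof}

Together with the classical case, this shows that the exponent \(2\) in
Theorem~\ref{thm:Carleman} is best possible for every \((p,q)\).

\subsection{One series for each shape}

For a profile \(\lambda\), let \(\mathcal G_\lambda\) be the countable set of
infinite configurations that contain \(\lambda+n\) for all large \(n\). Such a
configuration leaves finitely many states \emph{vacant}, that is, on none of
its cycles. Put
\[
\varepsilon(\omega)\coloneqq\prod_{u\text{ vacant}}\varepsilon_u,\qquad
\Xi_\lambda\coloneqq\sum_{\omega\in\mathcal G_\lambda}\varepsilon(\omega).
\]
The series \(\Xi_\lambda\) depends only on the shape of \(\lambda\).

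Let \(D\) be the section with top profile \(\lambda+n\). Adjoining the cycles
\(\lambda+n+1,\lambda+n+2,\ldots\) embeds its configurations in
\(\mathcal G_\lambda\). The images increase with \(n\) and exhaust
\(\mathcal G_\lambda\), and \eqref{eq:eps} gives
\begin{equation}\label{eq:vacant}
\wt(\omega)\prod_{u\in D}\varepsilon_u=\varepsilon(\omega).
\end{equation}

\begin{theorem}[Series test]\label{thm:series}
If \(\Xi_\lambda\) is finite for exactly one shape, the PBF is determinate. If
it is finite for at least two shapes, the PBF is indeterminate. If
\(\sum_u\varepsilon_u<\infty\), it is finite for all shapes, and
\(\sS^{[N]}(-1)\) diverges.
\end{theorem}

\begin{proof}
If \(\Xi_\lambda<\infty\), then by \eqref{eq:vacant} the laws
\(\PP^1_{\lambda+n}\) converge in total variation to
\(\PP_\lambda(\omega)=\varepsilon(\omega)/\Xi_\lambda\). Suppose that this
happens for two shapes \(\lambda,\mu\). For a fixed large \(k\), the local
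event \(\lambda+k\in\omega\) has probability close to one under
\(\PP_\lambda\) and close to zero under \(\PP_\mu\). By
Lemma~\ref{lem:localevents}, \(\sS_D(-1)\) diverges along every sequence of
sections in which both shapes recur.

A configuration is determined by its vacant states, so
\(\Xi_\lambda\le\prod_u(1+\varepsilon_u)\). Consecutive height-block sections
differ by \(\max\{p,q\}\) states. This number is not a multiple of \(M\), so
their shapes differ. The last assertion follows.

Now suppose that only \(\Xi_\lambda\) is finite. Under \(\PP^1_D\), the
generating function of \(|\omega|\) is \(Z_D(s)/Z_D(1)\). Hence \(|\omega|\)
is distributed as a sum of independent Bernoulli variables with means
\(x_k(D)/(1+x_k(D))\). By Lemma~\ref{lem:interlace} it increases
stochastically with \(D\). Every \(D\) contains a section \(\lambda+n\) that
omits a bounded number of its states. It follows that the number
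\(|D|-M|\omega|\) of vacant states is tight, uniformly in \(D\).

Let \(\PP\) be a subsequential limit of \(\PP_D^1\) on the compact space of
all configurations, with the product topology. By tightness, \(\PP\)-almost
every configuration has finitely many vacant states, and hence belongs to some
\(\mathcal G_\mu\). Take \(\omega,\omega'\in\mathcal G_\mu\) and a large
\(k\). Consider the two local events of agreeing with \(\omega\), and with
\(\omega'\), on and below the cycle \(\mu+k\). By \eqref{eq:vacant}, their
probabilities under \(\PP^1_D\) are in the ratio
\(\varepsilon(\omega):\varepsilon(\omega')\) for all large \(D\). Passing to
the limit first in \(D\) and then in \(k\) shows that \(\PP\) is proportional
to \(\varepsilon\) on \(\mathcal G_\mu\). The constant must vanish if
\(\Xi_\mu=\infty\), so \(\PP=\PP_\lambda\). Thus \(\sS_D(-1)\) converges by
Lemma~\ref{lem:localevents}, and Theorem~\ref{thm:main} applies.
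\end{proof}

\subsection{Balanced parameters}

\begin{theorem}[Seidel--Stern theorem]\label{thm:SS}
Suppose that \(\varepsilon_{a,n}\asymp\delta_ng_{a,n}\), with positive
sequences satisfying
\[
\delta_n\to0,\qquad\prod_{a=1}^Mg_{a,n}=1,\qquad
\log\frac{g_{a,n+1}}{g_{a,n}}=\mathrm O(\delta_n).
\]
Then the PBF is determinate if and only if \(\sum_n\delta_n=\infty\).
\end{theorem}

\begin{proof}
If the series converges, the \(g_{a,n}\) are bounded and
Theorem~\ref{thm:series} applies. Assume that
\(\Lambda_n\coloneqq\sum_{k\le n}\delta_k\to\infty\). By \eqref{eq:vacant},
\begin{equation}\label{eq:Phi}
\Phi_n(\theta)\coloneqq\log\det\bigl(I+\mathrm e^{\theta}(T^{[n]})^{-1}\bigr)
=\log\sum_{\omega\text{ in }\underline n}\ \prod_{u\text{ vacant}}
\mathrm e^{\theta/M}\varepsilon_u .
\end{equation}
This function is nonnegative, increasing, and convex, and
\(\Phi_n''(\theta)\le\mathrm e^\theta V_{\underline n}\) for \(\theta\ge0\).
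Below, \(c\) and \(C\) are positive constants independent of \(n\) and
\(\theta\).

\emph{Upper bound.} For a cycle \(\gamma\) of level \(k\), the hypotheses give
\(|\log\prod_{u\in\gamma}g_u|\le C\sum_{k-r\le l<k}\delta_l\). Disjoint cycles
have different levels, and the product of the \(g_u\) over the section
\(\underline n\) is one. Hence their product over the vacant states of any
configuration is at most \(\mathrm e^{C\Lambda_n}\). Summing over all possible
vacant sets gives
\[
\Phi_n(1)\le C\Lambda_n+M\sum_{k\le n}\log(1+C\delta_k)\le C'\Lambda_n .
\]

\emph{Lower bound.} Fix \(\theta\ge0\). Since \(\delta_k\to0\), we can split
\(\{0,\ldots,n\}\) into an initial interval, a final interval, and at least
\(\frac12\mathrm e^{\theta/M}\Lambda_n-\mathrm O_\theta(1)\) intervals \(J\)
with
\(\mathrm e^{-\theta/M}\le\sum_{k\in J}\delta_k\le2\mathrm e^{-\theta/M}\).
Restrict \eqref{eq:Phi} to configurations in which each cycle has all its
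indices in one interval. The restricted sum factors over the intervals. Each
factor is at least one, because an interval can be filled with constant
cycles.

In an interval \(J\), every choice of indices
\[
n_1\le n_2\le\cdots\le n_{p+1}\ge n_{p+2}\ge\cdots\ge n_M\ge n_1
\]
gives a configuration whose vacant states are the \((a,n_a)\): join the other
states of consecutive positions in increasing order. Every \(M\)-tuple in
\(J\) has a rearrangement of this form, and \(\prod_ag_{a,n_a}\ge c\) because
\(\sum_J\delta_k\le2\). The factor of \(J\) is therefore at least
\(1+c\,\mathrm e^\theta(\sum_J\delta_k)^M/M!\ge1+c/M!\). Hence
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\Phi_n(\theta)/\Lambda_n\ge c'\mathrm e^{\theta/M},
\qquad c'>0 .
\end{equation}

If the PBF were indeterminate, \(V_{\underline n}\) would be bounded by
Proposition~\ref{prop:indet}. Both \(\Phi_n(0)\) and \(\Phi_n'(0)\) are at
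most \(\Phi_n(1)\), so Taylor's formula would give
\(\Phi_n(\theta)\le C'(1+\theta)\Lambda_n+\mathrm O_\theta(1)\). For large
\(\theta\) this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Power-law parameters}

Let \(\sigma_a\), \(a\in\mathbb Z/M\mathbb Z\), be real numbers. Call a set
\(\mathcal I\) of \(q\) positions \emph{stable} if
\[
\sigma_{a+1}+\cdots+\sigma_b<0
\qquad\text{whenever }a\notin\mathcal I,\quad b\in\mathcal I,\quad a<b<a+M .
\]

\begin{theorem}[Complete criterion for power-law parameters]\label{thm:power}
If \(\varepsilon_{a,n}\asymp(n+1)^{\sigma_a-1}\), the PBF is indeterminate if
and only if there are at least two stable sets.
\end{theorem}

\begin{proof}
Put \(\sigma=\sum_a\sigma_a\). If \(\mathcal I\ne\mathcal I'\) are stable,
choose \(a\in\mathcal I'\setminus\mathcal I\) and
\(b\in\mathcal I\setminus\mathcal I'\). Both arcs between these positions have
negative sum, so \(\sigma<0\).

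For \(\sigma\ge0\) we must therefore prove determinacy. If \(\sigma\ge M\),
the cycle weights are bounded by \eqref{eq:eps}, and
Theorem~\ref{thm:Markov} applies. If \(0\le\sigma<M\), use
Theorem~\ref{thm:SS} with \(\delta_n=(n+1)^{\sigma/M-1}\) and
\(g_{a,n}=(n+1)^{\sigma_a-\sigma/M}\).

Let \(\sigma<0\), and put \(\phi(\eta)=\sum_a\sigma_a\eta(a)\). Call a profile
\(\lambda\) \emph{minimal} if \(\phi(\eta)>\phi(\lambda)\) for every profile
\(\eta<\lambda\). This is a property of the shape. Since \(\phi\to+\infty\) as
the level tends to \(-\infty\), the minimizers of \(\phi\) on
\(\{\eta\le\underline0\}\) form a finite nonempty set. An element of this set
with no other element below it is minimal. By Theorem~\ref{thm:series}, it
remains to prove the following two claims.

\emph{A profile is minimal if and only if its set of falls is stable.}
For a proper nonempty set \(A\) of positions, \(\lambda-\mathbf 1_A\) is a
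profile exactly when, for each maximal arc \(\{a+1,\ldots,b\}\) of \(A\), the
profile \(\lambda\) has a rise at \(a\) and a fall at \(b\). Taking a single
arc shows that minimality implies stability. Conversely, for \(\eta<\lambda\)
write \(\lambda-\eta=\sum_{k\ge1}\mathbf 1_{A_k}\), where
\(A_k=\{\lambda-\eta\ge k\}\). Each
\[
\lambda-\mathbf 1_{A_k}=\bigl((\eta+k-1)\wedge\lambda\bigr)\vee(\lambda-1)
\]
is a profile. Stability and \(\sigma<0\) give \(\sum_{a\in A_k}\sigma_a<0\)
for every nonempty \(A_k\), so \(\phi(\lambda)<\phi(\eta)\).

\emph{A profile \(\lambda\) is minimal if and only if \(\Xi_\lambda<\infty\).}
List the cycles of \(\omega\in\mathcal G_\lambda\) in increasing order as
\(\gamma_1,\gamma_2,\ldots\), and put \(\gamma_0=\underline{-1}\). The
profiles \(\gamma_k-k\) form a nondecreasing sequence that starts at
\(\underline{-1}\) and is eventually a translate \(\lambda'\) of \(\lambda\).
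Every such sequence occurs. Its increment at step \(k\) counts, position by
position, the vacant states between \(\gamma_{k-1}\) and \(\gamma_k\). For
fixed \(\lambda'\) these states have indices \(k+\mathrm O(1)\). Thus the
contribution \(\Xi(\lambda')\) of \(\lambda'\) to \(\Xi_\lambda\) is comparable
to the sum, over the finitely many chains
\(\underline{-1}=\eta_0<\cdots<\eta_\ell=\lambda'\), of
\begin{equation}\label{eq:iterated}
\sum_{1\le k_1<\cdots<k_\ell}\ \prod_{l=1}^{\ell}
k_l^{\,\phi(\eta_l)-\phi(\eta_{l-1})-\|\eta_l-\eta_{l-1}\|_1}.
\end{equation}
Summing first over \(k_\ell\), then over \(k_{\ell-1}\), and so on, shows that
\(\sum_{k_1<\cdots<k_\ell}\prod_lk_l^{\alpha_l-1}\) converges if and only if
\(\alpha_l+\cdots+\alpha_\ell<0\) for every \(l\).

If \(\lambda\) is not minimal, a high translate \(\lambda'\) admits
\(\underline{-1}\le\eta<\lambda'\) with \(\phi(\eta)\le\phi(\lambda')\). For a
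chain of steps \(\lessdot\) through \(\eta\), the series \eqref{eq:iterated}
diverges.

If \(\lambda\) is minimal, all the series \eqref{eq:iterated} converge, so
every \(\Xi(\lambda')\) is finite. To sum over \(\lambda'\), let \(D\) have
top profile \(\lambda+n\), and let \(A_n,A_n'\) be the two highest
coefficients of \(Z_D(s)\prod_{u\in D}\varepsilon_u\). By \eqref{eq:vacant}
they increase to the finite positive numbers \(\Xi(\lambda')\) of the two
lowest translates \(\lambda'\ge\underline{-1}\). Since
\[
Z_D(1)\prod_{u\in D}\varepsilon_u
=A_n\prod_{x_k(D)>0}\Bigl(1+\frac1{x_k(D)}\Bigr)\le A_n\exp(A_n'/A_n),
\]
the left-hand side is bounded. Its limit is \(\Xi_\lambda\).
\end{proof}

\begin{corollary}[The critical growth exponent]\label{cor:power}
Let \(c_{a,n}=Cn^\alpha(1+\beta_a/n+\mathrm O(n^{-2}))\) as \(n\to\infty\).
Then Theorem~\ref{thm:power} applies with
\[
\sigma_a=1+\beta_{a-1}-\beta_a-\alpha\chi_a .
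\]
For \(\alpha\le1+p/q\), the PBF is determinate for all \(\beta_a\). For every
larger \(\alpha\), there are \(\beta_a\) for which \(\sS^{[N]}(-1)\) diverges.
\end{corollary}

\begin{proof}
The definition of the Stieltjes parameters gives the exponents, whose sum is
\(\sigma=M-q\alpha\). This is nonnegative when \(\alpha\le1+p/q\). Otherwise
choose the \(\beta_a\) so that \(\sigma_a=\sigma/M<0\) for all \(a\). Then
\(\sum_u\varepsilon_u<\infty\), and Theorem~\ref{thm:series} applies.
\end{proof}

\begin{remark}[Convergence beyond moment determinacy]
In this family Theorem~\ref{thm:Carleman} covers only \(\alpha\le2/q\). The
branched fraction with moments \((k!)^p\) \cite[\S13]{PSZ} has \(q=1\) and
\(\alpha=p\), so its PBF is determinate. Its moment problem is indeterminate
for \(p\ge3\) \cite{B}. Thus, in contrast with the case \(p=q=1\), determinacy
of a PBF is strictly weaker than uniqueness of its Favard matrix.
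\end{remark}

\section{Conclusions}

Positivity of the factors is by itself enough for a convergence theory on the
cut plane.

\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The sections of a PBF have a common limit either everywhere on
\(\Omega\) or nowhere. The first case is recognized from one entry at one
nonreal point, or from the eigenvalues near one positive number, and its limit
is the Cauchy transform of a Favard matrix. In the second case all limit
measures are discrete on \((0,\infty)\).
\item For a bounded diagonal, the continued fraction converges outside
\([0,\rho]\), and \(|\varphi|^{-1/\min\{p,q\}}\) is the best general rate per
height block.
\item Determinacy is decided explicitly for balanced and for power-law
Stieltjes parameters. For \(p+q\ge3\), neither the Seidel--Stern condition nor
the restriction to principal truncations guarantees convergence.
\end{enumerate}

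Two questions are not settled here. When all the series \(\Xi_\lambda\)
diverge, Theorem~\ref{thm:main} still characterizes determinacy, but we have
no general series test. Also, for \(\min\{p,q\}\ge2\), determinacy means
convergence of the continued fraction independently of its tail
(Remark~\ref{rem:tail}); we have not determined for which indeterminate
factorizations the single sequence \(\sS^{[N]}\) nevertheless converges.

\end{document}
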